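\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{|\!|\!|}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}

\title{\bf On existence of weak solutions to the three-dimensional Stefan problem with Navier-Stokes convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Weak solutions of the two-phase Stefan problem with convection in the liquid were constructed by Cannon, DiBenedetto and Knightly [Comm. PDE, 1983] in two dimensions, and by DiBenedetto and O'Leary [Arch. Rational Mech. Anal., 1993] in three dimensions for a liquid governed by the linear Stokes system. This paper treats the three-dimensional problem with the full Navier-Stokes equations. For data of any size, on any bounded Lipschitz domain and any time interval, we construct a weak solution whose liquid phase is an open set of space-time. The velocity solves the Navier-Stokes equations in this set and vanishes almost everywhere outside it. No new mushy region appears, and if the initial phases are separated by a null set, then the free boundary is a null set. Strong convergence of the approximate velocities comes from a sequence-wise interpolation inequality, an idea of Kuroki and Soga, in a form that requires no regularity of the liquid region.

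\medskip
\noindent{\bf Keywords:} Stefan problem with convection; Navier-Stokes equations; weak solution; free boundary; compactness

\medskip
\noindent{\bf AMS subject classifications:} 35R35; 35Q30; 35D30; 80A22
\end{abstract}

\section{Introduction}

We study a substance that melts and freezes in a bounded Lipschitz domain $\Omega\subset\R^3$ and flows wherever it is liquid:
\begin{equation}\label{SNS}
\left\{
\begin{array}{ll}
\partial_te+\nabla\cdot(eu)=\Delta\theta,\quad \theta=\Theta(e),\quad\nabla\cdot u=0&\mbox{in }Q:=(0,T)\times\Omega,\smallskip\\
\partial_tu+(u\cdot\nabla)u=\nu\Delta u-\nabla p+f(\theta)&\mbox{in }\{e\ge1\},\smallskip\\
u=0&\mbox{in }\{e<1\}\mbox{ and on }\partial\Omega,\smallskip\\
\theta=\theta_D\mbox{ on }\Gamma,\qquad\partial\theta/\partial\mathbf n=0&\mbox{on }\partial\Omega\setminus\Gamma,\smallskip\\
e(0)=e^0,\quad u(0)=u^0&\mbox{in }\Omega.
\end{array}\right.
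\end{equation}
The unknowns are the enthalpy $e$, the temperature $\theta$, the velocity $u$ and the pressure $p$. The numbers $T,\nu,c>0$ are arbitrary, $s^\pm:=\max\{\pm s,0\}$, and
$$\Theta(e):=(e-1)^+-e^-/c.$$
Thus the melting temperature is $0$ and the latent heat is $1$. With the liquid fraction $\chi:=\min\{e^+,1\}$ we have $e=\chi+\theta^+-c\theta^-$. The set $\{0<e<1\}$ is called the mushy region. The first equation contains the heat equations of both phases and the Stefan condition between them.

The buoyancy force $f:\R\to\R^3$ is continuous, $\Gamma\subset\partial\Omega$ is relatively open (possibly empty), and $\theta_D\in H^1(\Omega)\cap L^\infty(\Omega)$. Put $V:=\{\psi\in H^1(\Omega)\,|\,\psi=0\mbox{ on }\Gamma\}$. We write $C^\infty_{0,\sigma}$ for smooth, compactly supported, divergence-free fields, and $L^2_\sigma$, $H^1_{0,\sigma}$ for their closures in $L^2$, $H^1$. Initially the liquid occupies an arbitrary open set $\Omega_0\subset\Omega$ and is warmer than the melting point:
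\begin{equation}\label{data}
\begin{aligned}
&e^0\in L^\infty(\Omega),\qquad e^0<1\mbox{ a.e. in }\Omega\setminus\Omega_0,\qquad u^0\in L^2_\sigma(\Omega_0),\\
&\essinf_Be^0>1\mbox{ for every ball $B$ with }\overline B\subset\Omega_0.
\end{aligned}
\end{equation}
Here $u^0$ is extended by zero.

Given $e$, the {\it liquid region} $\cL$ is the largest open subset of $Q$ in which $e\ge1$ a.e. Put $\cL_0:=\cL\cup(\{0\}\times\Omega_0)$. We call $(e,u)$ a {\it weak solution} of \eqref{SNS} if the following hold with $\theta=\Theta(e)$.
\begin{itemize}
\item[(W1)] $e\in L^\infty(Q)$, $\theta-\theta_D\in L^2(0,T;V)$ and $u\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;H^1_{0,\sigma}(\Omega))$.
\item[(W2)] $\cL_0$ is relatively open in $[0,T)\times\Omega$, and $e<1$, $u=0$ a.e. in $Q\setminus\cL$.
\item[(W3)] For all $\psi\in H^1(0,T;V)$ with $\psi(T)=0$,
$$\int_Q\big(-e\,\partial_t\psi-eu\cdot\nabla\psi+\nabla\theta\cdot\nabla\psi\big)=\int_\Omega e^0\psi(0).$$
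\item[(W4)] For all smooth divergence-free $\phi$ with compact support in $\cL_0$,
$$\int_Q\big(-u\cdot\partial_t\phi-u\cdot(u\cdot\nabla)\phi+\nu\nabla u:\nabla\phi-f(\theta)\cdot\phi\big)=\int_\Omega u^0\cdot\phi(0).$$
\end{itemize}
The customary formulation imposes the momentum equation where $\theta>0$ and the condition $u=0$ where $\theta<0$. The definition above asks for more, since it assigns a law of motion to almost every point of $Q$.

The weak theory of \eqref{SNS} began with Cannon, DiBenedetto and Knightly, who treated the stationary problem \cite{CDK1} and the two-dimensional evolution problem \cite{CDK2}; see also DiBenedetto and Friedman \cite{DF}. In two dimensions one proves that the temperature is continuous, so that $\{\theta>0\}$ is open and test functions can be placed in it. In three dimensions a finite energy velocity is a supercritical drift, and no modulus of continuity for $\theta$ is available. DiBenedetto and O'Leary \cite{DO} obtained weak solutions by a partial regularity argument, with the term $(u\cdot\nabla)u$ omitted. Other three-dimensional results concern shear-thickening fluids \cite{RU}, regularized couplings between the phases \cite{FK,BCI}, and classical solutions for a short time \cite{KT}. The mushy region was analyzed by G\"otz and Zaltzman \cite{GZ} without convection and by O'Leary \cite{OL} with convection. To our knowledge, global existence for \eqref{SNS} itself has remained open.

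In this paper we prove that {\it \eqref{SNS} has a weak solution for all data satisfying \eqref{data}. It obeys the strong energy inequality and develops no new mushy region. If $e^0\le0$ a.e. outside $\Omega_0$ and $\partial\Omega_0$ is a null set, then the free boundary $Q\cap\partial\cL$ is a null set} (Theorems \ref{main} and \ref{null}). The proof has four steps.
\begin{enumerate}
\item We replace the constraint $u=0$ by a friction force of strength $n$, and obtain approximate solutions $(e_n,\theta_n,u_n)$ with a weak limit $(e,\theta,u)$.
\item Up to a null set, $\{\theta>0\}$ is an open set $\cO$, on whose compact subsets the friction vanishes for large $n$.
\item The set $\{e=1\}$ is null. This is the set where neither the momentum equation nor the constraint can be expected to survive the limit.
\item The velocities $u_n$ converge strongly in $L^2(Q)^3$, and $(e,u)$ is a weak solution.
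\end{enumerate}

Step 4 rests on the idea of Kuroki and Soga \cite[Lemma 6.1 and Theorem 6.2]{KS}, introduced for Chorin's projection method. They bound the $L^2$-distance of two members of a given sequence by a small multiple of norms adapted to the scheme, plus a large multiple of a weak seminorm. The constraint has to hold only asymptotically, for normalized fields, and the seminorm is controlled by short time averages and weak convergence. No global estimate of the time derivative is needed. In \cite{KS} the asymptotic constraint is incompressibility. Here it is the vanishing of the velocity in an unknown solid. Compactness theorems for moving domains such as \cite{FS,Mo} assume some regularity of the domain and its motion, which we do not have. We close the argument with the following observation: a field in $H^1_{0,\sigma}(\Omega)$ that is irrotational in an open set and vanishes a.e. outside it must be zero. Wolf's local pressure \cite{Wo} is another way to handle convection in rough domains, but it leaves a harmonic gradient whose strong convergence is not guaranteed.

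Several other tools are borrowed. The friction term goes back to Fujita and Sauer \cite{FS} and underlies the enthalpy-porosity method \cite{VP}. The retarded drift is taken from \cite{CKN}. Step 2 uses De Giorgi's iteration in the spirit of \cite{Di,DO}; that such local bounds tolerate supercritical divergence-free drifts is known, see \cite{Zh}. Step 3 combines Duvaut's time integral of the temperature \cite{Du}, the nondegeneracy argument for the obstacle problem \cite{Ca}, and Moser's logarithmic test function. Its conclusion on the mushy region is of the type found in \cite{GZ,OL}; what we need in addition is the endpoint $e=1$. We make no claim about uniqueness, continuity of $\theta$, or smoothness of the free boundary.

Section 2 contains the De Giorgi lemma. Section 3 introduces the penalized problem, and Section 4 takes weak limits. Section 5 identifies the liquid region. Section 6 proves the interpolation inequality and strong convergence. Section 7 completes the proofs of the main theorems. Two elementary lemmas on zero sets are proved in the Appendix.

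\section{Lower bound of De Giorgi type}

Put $c_0:=\min\{1,c\}$. We denote the norm and inner product of $L^2(\Omega)$ or $L^2(\Omega)^3$ by $\|\cdot\|$ and $(\cdot,\cdot)$. We will meet several equations of the form
\begin{equation}\label{model}
\partial_t\beta(\vartheta)+b\cdot\nabla\vartheta=\Delta\vartheta,\qquad\nabla\cdot b=0,
\end{equation}
where $\beta\in C^1(\R)$, and $\beta'\ge c_0$ is bounded. A {\it bounded solution} in a cylinder $I\times B$ is a distributional solution with $\vartheta\in L^\infty$ and $\nabla\vartheta,b\in L^2$. Then $\partial_t\beta(\vartheta)=\nabla\cdot(\nabla\vartheta-\vartheta b)$ lies in $L^2(I;H^{-1}(B))$. Hence $\vartheta\in C(\overline I;L^2_{loc}(B))$, and mollification in time gives the usual chain rule
\begin{equation}\label{chain}
\langle\partial_t\beta(\vartheta),G(\vartheta)\zeta\rangle=\frac d{dt}\int\hat G(\vartheta)\zeta-\int\hat G(\vartheta)\partial_t\zeta,\qquad\hat G'=G\beta',
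\end{equation}
for Lipschitz $G$ and smooth $\zeta$ vanishing near $\partial B$. We also use the following fact about nonnegative numbers, which is checked by induction: for $K\ge2$,
\begin{equation}\label{iter}
Y_{j+1}\le K^{j+1}Y_j^{7/6}\ \ (j\ge0),\quad Y_0\le K^{-42}\quad\Longrightarrow\quad Y_j\le K^{-6j}Y_0\to0.
\end{equation}

\begin{Lemma}\label{DG}
For each $\Lambda\ge1$ there is $\kappa=\kappa(\Lambda,c_0)>0$ with the following property. Let $t_0,r,\delta>0$, $m\ge0$, and put $Q_\rho:=((t_0-\rho^2)^+,t_0)\times B_\rho(x_0)$. Let $\vartheta\ge-m$ be a bounded solution of \eqref{model} in $Q_r$. If $t_0<r^2$, assume that $\vartheta(0)\ge2\delta$ in $B_r(x_0)$. Suppose that
\begin{gather}
(2\delta+m)\big(\beta(2\delta)-\beta(-m)\big)\le\Lambda\delta^2,\qquad\int_{Q_r}|b|^{10/3}\le\Lambda r^{5/3},\label{DG1}\\
|Q_r\cap\{\vartheta<2\delta\}|\le\kappa r^5.\label{DG2}
\end{gather}
Then $\vartheta\ge\delta$ a.e. in $Q_{r/2}$.
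\end{Lemma}

\begin{proof}
By parabolic scaling we may take $r=1$. Put
$$k_j:=\delta(1+2^{-j}),\quad r_j:=\tfrac12(1+2^{-j}),\quad A_j:=Q_{r_j}\cap\{\vartheta<k_j\}.$$
Fix $j$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $Q_{r_{j+1}}$, supported in $\{t>t_0-r_j^2\}\times B_{r_j}(x_0)$, and such that $|\partial_t\zeta|+|\nabla\zeta|^2\le C4^j$. Put
$$y:=(k_j-\vartheta)^+,\qquad\Phi:=\int_{\min\{\vartheta,k_j\}}^{k_j}(k_j-s)\beta'(s)\,ds.$$
By \eqref{DG1} we have $\frac{c_0}2y^2\le\Phi\le\Lambda\delta^2\one_{\{\vartheta<k_j\}}$. Testing \eqref{model} with $-y\zeta^2$ gives
$$\frac d{dt}\int\Phi\zeta^2+\int|\nabla(y\zeta)|^2=\int\big(2\Phi\zeta\partial_t\zeta+y^2|\nabla\zeta|^2+y^2\zeta\,b\cdot\nabla\zeta\big),$$
and $\Phi\zeta^2=0$ at the bottom of $Q_1$. The embedding $L^\infty L^2\cap L^2H^1_0\subset L^{10/3}$ and H\"older's inequality yield
$$\|y\zeta\|_{L^{10/3}(Q_1)}^2\le C\delta^24^j\int_{A_j}(1+|b|)\le C\delta^24^j|A_j|^{7/10},$$
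with $C=C(\Lambda,c_0)$. On $A_{j+1}$ we have $y\zeta\ge2^{-j-1}\delta$. Therefore $|A_{j+1}|^{3/5}\le C16^j|A_j|^{7/10}$. If $\kappa$ is small, \eqref{iter} gives $|A_j|\to0$, which is the assertion.
\end{proof}

\section{Penalized problem}

For $n\in\N$ choose $\beta_n\in C^1(\R)$ such that
$$\beta_n(s)=1+s\ \ (s\ge0),\qquad\beta_n(s)=cs\ \ (s\le-1/n),\qquad\beta_n'\ge c_0.$$
Then $|\beta_n^{-1}-\Theta|\le1/n$. We look for $\theta_n$, $e_n:=\beta_n(\theta_n)$ and $u_n$ with
$$\theta_n-\theta_D\in L^2(0,T;V),\quad\partial_te_n\in L^2(0,T;V^*),\quad e_n(0)=e^0,$$
$$u_n\in L^2(0,T;H^1_{0,\sigma}(\Omega)),\quad\partial_tu_n\in L^2(0,T;H^1_{0,\sigma}(\Omega)^*),\quad u_n(0)=u^0,$$
such that for all $\psi\in V$, all $\phi\in H^1_{0,\sigma}(\Omega)$ and a.e. $t$,
\begin{gather}
\langle\partial_te_n,\psi\rangle+(b_n\cdot\nabla\theta_n,\psi)+(\nabla\theta_n,\nabla\psi)=0,\label{heat-n}\\
\langle\partial_tu_n,\phi\rangle+((b_n\cdot\nabla)u_n,\phi)+\nu(\nabla u_n,\nabla\phi)+n\big((1-e_n)^+u_n,\phi\big)=(f(\theta_n),\phi).\label{NS-n}
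\end{gather}
Here $u_n:=0$ for $t<0$, and
$$b_n(t):=n\int_{t-2/n}^{t-1/n}u_n(s)\,ds.$$
Put $M:=1+\|\theta_D\|_{L^\infty}+\|\Theta(e^0)\|_{L^\infty}$. Besides \eqref{chain} we use its global version: $\langle\partial_te_n,G(\theta_n)-G(\theta_D)\rangle$ is the time derivative of $\int_\Omega(\hat G(\theta_n)-G(\theta_D)e_n)$.

\begin{Thm}\label{solv}
For every $n$, problem \eqref{heat-n}--\eqref{NS-n} has a solution with $|\theta_n|\le M$.
\end{Thm}

\begin{proof}
Suppose that the solution is known up to time $k/n$, where $k\ge0$. Then $b_n$ is known on $I:=(k/n,(k+1)/n)$ and belongs to $L^\infty(I;H^1_{0,\sigma}(\Omega))$. Since
$$\int_\Omega|b_n||\nabla\psi_1||\psi_2|\le C\|b_n\|_{L^6}\|\nabla\psi_1\|\,\|\psi_2\|^{1/2}\|\psi_2\|_{H^1}^{1/2},$$
the linear problems below have bounded forms that satisfy G\aa rding's inequality. They are therefore uniquely solvable by J.-L.~Lions' theorem \cite[Chapter 3]{LM}.

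The function $a:=(\beta_n^{-1})'$ is continuous and lies between two positive constants. For $\bar e\in L^2(I\times\Omega)$, let $\tilde e\in\beta_n(\theta_D)+L^2(I;V)$ solve
$$\langle\partial_t\tilde e,\psi\rangle+\int_\Omega a(\bar e)\big(\nabla\tilde e\cdot\nabla\psi+\psi\,b_n\cdot\nabla\tilde e\big)=0\quad(\psi\in V),\qquad\tilde e(k/n)=e_n(k/n).$$
These solutions are bounded in $L^2(I;H^1(\Omega))\cap H^1(I;V^*)$ independently of $\bar e$. So the map $\bar e\mapsto\tilde e$ has relatively compact range in $L^2(I\times\Omega)$, and it is continuous by uniqueness. Schauder's theorem gives a fixed point $e_n$, and $\theta_n:=\beta_n^{-1}(e_n)$ solves \eqref{heat-n} on $I$.

Test \eqref{heat-n} with $(\theta_n-M)^+$ and with $(\theta_n+M)^-$. The convection term vanishes in both cases, and we obtain $|\theta_n|\le M$. Now \eqref{NS-n} is a linear problem for $u_n$ on $I$ with a bounded friction coefficient and a bounded force. Solving it completes the induction step.
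\end{proof}

\begin{Thm}\label{est}
For $0\le s<t\le T$,
\begin{equation}\label{energy-n}
\tfrac12\|u_n(t)\|^2+\int_s^t\!\!\int_\Omega\big(\nu|\nabla u_n|^2+n(1-e_n)^+|u_n|^2\big)=\tfrac12\|u_n(s)\|^2+\int_s^t(f(\theta_n),u_n).
\end{equation}
The sequences $u_n$ and $b_n$ are bounded in $L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma})$, and hence in $L^{10/3}(Q)^3$. Moreover, with $C$ independent of $n$,
\begin{equation}\label{bounds}
n\int_Q(1-e_n)^+|u_n|^2+\|e_n\|_{L^\infty(Q)}+\|\nabla\theta_n\|_{L^2(Q)}+\|\partial_te_n\|_{L^2(0,T;V^*)}\le C.
\end{equation}
\end{Thm}

\begin{proof}
Taking $\phi=u_n$ gives \eqref{energy-n}. Since $f(\theta_n)$ is uniformly bounded, the bounds on $u_n$ and on the friction term follow. Jensen's inequality transfers them to $b_n$. Also $-cM\le e_n\le1+M$. Taking $\psi=\theta_n-\theta_D$ gives
$$\int_0^T\|\nabla\theta_n\|^2\le C+\int_0^T\big(\|\nabla\theta_D\|+2M\|b_n\|\big)\|\nabla\theta_n\|,$$
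which bounds $\nabla\theta_n$. Finally, $\langle\partial_te_n,\psi\rangle=(\theta_nb_n-\nabla\theta_n,\nabla\psi)$.
\end{proof}

\section{Weak convergence}

\begin{Thm}\label{weak}
There are a subsequence, still indexed by $n$, a pair $(e,u)$ satisfying {\rm(W1)}, and a finite measure $\lambda$ on $\overline Q$ such that:
\begin{enumerate}
\item $e_n(t)\to e(t)$ weakly$^*$ in $L^\infty(\Omega)$ for every $t\in[0,T]$, and $t\mapsto e(t)$ is weakly$^*$ continuous;
\item $\theta_n\to\theta=\Theta(e)$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;H^1(\Omega))$;
\item $u_n\wto u$ and $b_n\wto u$ in $L^2(0,T;H^1_{0,\sigma}(\Omega))$, and $|b_n|^{10/3}\to\lambda$ weakly$^*$ as measures;
\item $\theta^-u=0$ a.e., and {\rm(W3)} holds with $\theta u$ in place of $eu$.
\end{enumerate}
\end{Thm}

\begin{proof}
By \eqref{bounds} and the Arzel\`a--Ascoli theorem, a subsequence of $e_n$ converges in $C([0,T];V^*)$. This gives 1. Statement 3 follows from Theorem \ref{est}; the limits of $u_n$ and $b_n$ agree because the time averaging can be moved to a test function. Since $\Theta$ is nondecreasing with Lipschitz constant $1/c_0$,
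\begin{align*}
c_0\int_Q|\Theta(e_n)-\Theta(e)|^2&\le\int_Q(e_n-e)(\Theta(e_n)-\Theta(e))\\
&=\int_Q(e_n-e)(\theta_n-\theta_D)+\int_Q(e_n-e)(\theta_D-\Theta(e))+O(1/n).
\end{align*}
The first integral on the right tends to $0$ because $\theta_n-\theta_D$ is bounded in $L^2(0,T;V)$. The second tends to $0$ by 1. This proves 2. From $(1-e_n)^+\ge c_0\theta_n^-$ and \eqref{bounds} we get $\theta_n^-u_n\to0$ in $L^2(Q)^3$, so $\theta^-u=0$. The last assertion is the limit of \eqref{heat-n}.
\end{proof}

We keep this subsequence from now on. Fix a bounded Borel representative of $e$ whose slice at every time $t$ represents $e(t)$, for instance the upper limit of its averages over the balls $B_{1/k}(x)$. It determines representatives of $\theta$ and $\chi$. Let $\cT$ consist of $0$ and of the Lebesgue points in $(0,T)$ of $t\mapsto e(t)\in L^1(\Omega)$. For $s\le t$ define
$$U^\pm_{s,t}:=\int_s^t\theta^\pm\,d\tau\in H^1(\Omega)\cap L^\infty(\Omega),\qquad g_{s,t}:=\int_s^tu\cdot\nabla\theta^+\,d\tau\in L^1(\Omega).$$

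\begin{Lemma}\label{Kato}
For a.e. $x$, the function $\chi(\cdot,x)$ agrees a.e. with a function of locally bounded variation on $(0,T)$. For $s<t$ in $\cT$ we have, as distributions in $\Omega$,
\begin{equation}\label{K1}
\Delta U^+_{s,t}\ge g_{s,t}+e^+(t)-e^+(s),\qquad\Delta U^-_{s,t}\ge(1-e(t))^+-(1-e(s))^+.
\end{equation}
For any ball $B\subset\Omega$,
\begin{align}
e(s)\ge1\mbox{ a.e. in }B\quad&\Longrightarrow\quad\Delta U^-_{s,t}\ge\one_{\{U^-_{s,t}>0\}}\mbox{ in }B,\label{K2}\\
e(s)\le0\mbox{ a.e. in }B\quad&\Longrightarrow\quad\Delta U^+_{s,t}-g_{s,t}\ge\one_{\{U^+_{s,t}>0\}}\mbox{ in }B.\label{K3}
\end{align}
Finally, for $\zeta\in C_0^\infty(\Omega)$,
\begin{equation}\label{K4}
\tfrac12\|\theta^+(t)\zeta\|^2+\int_s^t\|\nabla(\theta^+\zeta)\|^2\le\tfrac12\|\theta^+(s)\zeta\|^2+\int_s^t\!\!\int_\Omega(\theta^+)^2\big(|\nabla\zeta|^2+\zeta u\cdot\nabla\zeta\big).
\end{equation}
\end{Lemma}

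\begin{proof}
Let $0\le\psi\in C_0^\infty([0,T)\times\Omega)$. Test \eqref{heat-n} with
$$\psi\min\{\theta_n^+/\sigma,1\}\qquad\mbox{and}\qquad-\psi\min\{(\theta_n+1/n)^-/\sigma,1\}.$$
Drop the nonnegative terms containing $|\nabla\theta_n|^2/\sigma$. Let $\sigma\searrow0$ and then $n\to\infty$. Since $\theta^-u=0$, we obtain
\begin{equation}\label{sub}
\partial_t\theta^++u\cdot\nabla\theta^+-\Delta\theta^+\le0,\qquad c\,\partial_t\theta^--\Delta\theta^-\le0,
\end{equation}
in the weak form that includes the initial values $\Theta(e^0)^\pm$. By Theorem \ref{weak},
\begin{equation}\label{lim}
\partial_t(\chi+\theta^+-c\theta^-)+u\cdot\nabla\theta^+=\Delta\theta^+-\Delta\theta^-.
\end{equation}
Hence $\partial_t\chi$ is a difference of two nonnegative distributions, so it is locally a finite measure in $Q$. The first assertion follows by slicing \cite[Theorem 3.103]{AFP}.

Let the time factor of a product test function approach $\one_{[s,t]}$. Then \eqref{sub} shows that
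$$\mu^+_{s,t}:=\Delta U^+_{s,t}-g_{s,t}-\theta^+(t)+\theta^+(s),\qquad\mu^-_{s,t}:=\Delta U^-_{s,t}-c\theta^-(t)+c\theta^-(s)$$
are nonnegative measures. They are additive in the interval, and \eqref{lim} gives $\chi(t)-\chi(s)=\mu^+_{s,t}-\mu^-_{s,t}$. Thus
\begin{equation}\label{mu}
\mu^\pm_{s,t}\ge\mu^\pm_{s,\tau}\ge\pm(\chi(\tau)-\chi(s))\qquad\mbox{for all }\tau\in\cT\cap(s,t].
\end{equation}
The choice $\tau=t$ gives \eqref{K1}, because $e^+=\chi+\theta^+$ and $(1-e)^+=1-\chi+c\theta^-$.

If $e(s)\ge1$ in $B$, then $\Delta U^-_{s,t}\ge\mu^-_{s,t}\ge1-\chi(\tau)\ge0$ in $B$. By Fubini's theorem, at a.e. $x\in B$ the density of the absolutely continuous part of $\Delta U^-_{s,t}$ is at least $1-\chi(\tau,x)$ for a.e. $\tau\in(s,t)$. If $U^-_{s,t}(x)>0$, then $\chi(\tau,x)=0$ for a set of $\tau$ of positive measure. This proves \eqref{K2}. If $e(s)\le0$ in $B$, then $\Delta U^+_{s,t}-g_{s,t}\ge\mu^+_{s,t}\ge\chi(\tau)$ in $B$, and the same argument proves \eqref{K3}.

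For \eqref{K4}, test \eqref{heat-n} with $\varphi(t)\theta_n^+\zeta^2$, where $0\le\varphi\in C_0^\infty([0,T))$. Pass to the limit using lower semicontinuity of the gradient term, and then let $\varphi$ approach $\one_{[s,t]}$.
\end{proof}

\section{Liquid region}

Let $\cO$ be the set of points of $[0,T)\times\Omega$ that have a relatively open neighborhood $N$ with the following property: there is $\delta>0$ such that $\theta_n\ge\delta$ a.e. in $N$ for all large $n$. This set is relatively open, and $\theta$ is locally bounded below in it by positive constants. Moreover,
\begin{equation}\label{off}
\mbox{on each compact subset of $\cO$,\quad$(1-e_n)^+=0$ a.e. for all large $n$.}
\end{equation}
For $z=(t,x)$ put $P_r(z):=[t-r^2,t+r^2]\times\overline{B_r(x)}$. When $P_r(z)\subset Q$, applying Lemma \ref{DG} {\it at $z$} means taking $x_0=x$ and $t_0=t+r^2/8$. Then $Q_r\subset P_r(z)$, and $Q_{r/2}$ is a neighborhood of $z$.

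\begin{Lemma}\label{warm}
The set $\cO$ contains
\begin{enumerate}
\item $\{0\}\times\Omega_0$;
\item every $z\in Q$ near which $\theta$ is essentially bounded below by a positive constant;
\item almost every point of $\{\theta>0\}$.
\end{enumerate}
In particular, $\cO$ and $\{\theta>0\}$ differ by a null set.
\end{Lemma}

\begin{proof}
We apply Lemma \ref{DG} to $\theta_n,\beta_n,b_n$ with $m=M$. The first condition in \eqref{DG1} holds with a constant $\Lambda_\delta\ge1$ independent of $n$ and $r$. For fixed $r$, the second holds with a constant independent of $n$ and $t_0$, by Theorem \ref{est}.

1. For $x_0\in\Omega_0$ choose $r,\delta$ such that $\overline{B_r(x_0)}\subset\Omega_0$ and $\theta_n(0)=e^0-1\ge2\delta$ in $B_r(x_0)$. This fixes $\Lambda$ and $\kappa$. If $t_0<r^2/4$ is small enough, \eqref{DG2} holds because $|Q_r|=t_0|B_r|$. Hence $\theta_n\ge\delta$ in $(0,t_0)\times B_{r/2}(x_0)$ for all $n$.

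2. Choose $r,\delta$ with $\theta\ge3\delta$ a.e. in $P_r(z)\subset Q$. This fixes $\Lambda$ and $\kappa$. Since $\theta_n\to\theta$ in measure, \eqref{DG2} holds at $z$ for all large $n$.

3. The sets $P_r(z)$ are the balls of a metric for which Lebesgue measure is doubling. So a.e. $z\in\{\theta>0\}$ is a Lebesgue point of $\theta$ for these balls and satisfies $\lambda(P_r(z))=O(r^5)$. Put $\delta:=\theta(z)/4$ and $\kappa:=\kappa(\Lambda_\delta,c_0)$. Choose $r$ so small that
$$\lambda(P_r(z))<r^{5/3},\qquad|P_r(z)\cap\{\theta<3\delta\}|<\kappa r^5.$$
Since $P_r(z)$ is compact, $\limsup_n\int_{P_r(z)}|b_n|^{10/3}\le\lambda(P_r(z))$. Hence \eqref{DG1} and \eqref{DG2} hold at $z$ for all large $n$.
\end{proof}

The next lemma says that a point cannot melt without becoming warm and cannot freeze without becoming cold. It also says that warm liquid stays warm until it becomes cold.

\begin{Lemma}\label{rules}
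Let $s<t$ belong to $\cT$. Then for a.e. $x\in\Omega$:
\begin{enumerate}
\item if $U^+_{s,t}(x)=0$, then $\chi(t,x)\le\chi(s,x)$;
\item if $U^-_{s,t}(x)=0$, then $\chi(t,x)\ge\chi(s,x)$;
\item if $U^-_{s,t}(x)=0$ and $(s,x)\in\cO$, then $\theta(t,x)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\nabla\theta^+=0$ a.e. on $\{\theta^+=0\}$, we have $g_{s,t}=0$ a.e. on $\{U^+_{s,t}=0\}$. By \eqref{K1} and Appendix (1a), $e^+(t)\le e^+(s)$ a.e. on this set. Likewise $(1-e(t))^+\le(1-e(s))^+$ a.e. on $\{U^-_{s,t}=0\}$. These inequalities give 1 and 2.

We prove 3. By the weak$^*$ continuity of $e$, the slice $\{x\,|\,(s,x)\in\cO\}$ is a countable union of balls $B$, on each of which $e(s)\ge1+\delta$ a.e. for some $\delta>0$. Fix such a ball. By \eqref{K2} and Appendix (1b), almost all of $B\cap\{U^-_{s,t}=0\}$ is covered by countably many balls $B'\subset B$ on which $U^-_{s,t}=0$ a.e. It suffices to show that $\theta(t)>0$ a.e. in each $B'$.

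Statement 2 on the intervals $(s,\tau)$ gives $\chi=1$ a.e. in $(s,t)\times B'$. So in this cylinder $\theta=e-1\ge0$ is a bounded solution of $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta$. By weak$^*$ continuity, its values at the end points are $e(s)-1$ and $e(t)-1$. Let $\zeta\in C_0^\infty(B')$ and $0<\sigma\le1$, and put
$$\ell:=\log\frac{M+1}{\theta+\sigma}\ge0.$$
Testing with $-\zeta^2/(\theta+\sigma)$ gives
$$\frac d{d\tau}\int\ell\zeta^2=-\int\zeta^2|\nabla\ell|^2-\int\zeta\nabla\ell\cdot(\zeta u+2\nabla\zeta)\le\frac14\int|\zeta u+2\nabla\zeta|^2.$$
Since $\theta(s)\ge\delta$, the integral $\int\ell(t)\zeta^2$ stays bounded as $\sigma\searrow0$. Hence $\theta(t)>0$ a.e. on $\{\zeta\ne0\}$.
\end{proof}

\begin{Thm}\label{phases}
At almost every $(t,x)\in Q$ one of the following holds:
\begin{equation}\label{tri}
e(t,x)>1,\qquad e(t,x)\le0,\qquad0<e(t,x)=e^0(x)<1.
\end{equation}
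Moreover $e<1$ a.e. in $Q\setminus\cO$, and $\cL=\cO\cap Q$.
\end{Thm}

\begin{proof}
Let $D\subset\cT$ be a countable dense subset of $[0,T)$ containing $0$. Fix $t\in\cT\setminus\{0\}$. By Lemmas \ref{Kato}, \ref{warm} and \ref{rules} and Fubini's theorem, a.e. $x$ has the following properties:
\begin{itemize}
\item[(a)] $\chi(\cdot,x)$ has an essential left limit at every point of $(0,T)$;
\item[(b)] $\{s\,|\,\theta(s,x)>0\}$ differs by a null set from the relatively open set $\{s\,|\,(s,x)\in\cO\}$;
\item[(c)] implications 1 and 2 of Lemma \ref{rules} hold for $s=0$ and for a.e. $s\in(0,t)$;
\item[(d)] implication 3 of Lemma \ref{rules} holds for all $s\in D\cap[0,t)$.
\end{itemize}
For such $x$, let $t^\pm$ be the smallest $s\in[0,t]$ with $U^\pm_{s,t}(x)=0$. There are four cases.

If $t^+>t^-$, then $\theta(\cdot,x)>0$ on a subset of $(t^-,t^+)$ of positive measure. By (b) there is $s\in D\cap(t^-,t^+)$ with $(s,x)\in\cO$. Then (d) gives $e(t,x)>1$.

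If $t^->t^+$, then $\chi(\cdot,x)=0$ on a subset of $(t^+,t^-)$ of positive measure. Then (c) gives $\chi(t,x)=0$, that is, $e(t,x)\le0$.

If $t^+=t^->0$, then $\chi(\cdot,x)$ takes both values $0$ and $1$ on sets of positive measure in every left neighborhood of $t^+$. This contradicts (a).

If $t^+=t^-=0$, then $\chi(t,x)=\chi(0,x)$ by (c). By (b) and Lemma \ref{warm}, $x\notin\Omega_0$. So $\chi(0,x)<1$ for a.e. such $x$, and the second or third alternative in \eqref{tri} holds.

This proves \eqref{tri}. In particular $\{e=1\}$ is null, so $e<1$ a.e. in $Q\setminus\cO$ by Lemma \ref{warm}.

Clearly $\cO\cap Q\subset\cL$. Conversely, let $P_r(z)\subset\cL$. In $P_r(z)$ the function $\theta$ solves \eqref{model} with $\beta(s)=1+s$ and $b=u$, and it is positive a.e. by \eqref{tri}. With $m=0$, condition \eqref{DG1} holds for some $\Lambda$ independent of $\delta$. Since $|P_r(z)\cap\{\theta<2\delta\}|\to0$ as $\delta\searrow0$, Lemma \ref{DG} applies at $z$ for small $\delta$. Thus $\theta\ge\delta$ near $z$, and $z\in\cO$ by Lemma \ref{warm}.
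\end{proof}

\section{Strong convergence}

The friction term prevents a uniform bound on $\partial_tu_n$ in the dual of $H^1_{0,\sigma}(\Omega)$. Following the scheme of \cite[Section 6]{KS}, we compare two members of the sequence by means of two kinds of norms. The strong norm depends on $n$ and contains the friction. The weak seminorm sees only test fields supported in the liquid.

Put $\cO_t:=\{x\,|\,(t,x)\in\cO\}$. By Theorem \ref{phases} and Fubini's theorem, a.e. $t\in(0,T)$ satisfies
\begin{equation}\label{good}
e(t)<1\quad\mbox{a.e. in }\Omega\setminus\cO_t.
\end{equation}
For each ball $B\subset\Omega$ with rational center and radius, choose a countable $L^2$-dense subset of $\{\phi\in C^\infty_{0,\sigma}(B)\,|\,\|\phi\|\le1\}$. Enumerate all these fields as $\phi_1,\phi_2,\ldots$. For $w\in H^1_{0,\sigma}(\Omega)$ define
$$\nn w\nn_{n,t}:=\Big(\|\nabla w\|^2+n\int_\Omega(1-e_n(t))^+|w|^2\Big)^{1/2},\qquad[w]_t:=\sum_{j:\ \supp\phi_j\subset\cO_t}2^{-j}|(w,\phi_j)|.$$
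Note that $[w]_t\le\|w\|$.

\begin{Lemma}\label{interp}
Let $t$ satisfy \eqref{good} and let $\eta>0$. There is $N=N(t,\eta)$ such that
$$\|w^1-w^2\|\le\eta\big(\nn w^1\nn_{n^1,t}+\nn w^2\nn_{n^2,t}\big)+N[w^1-w^2]_t$$
for all indices $n^1,n^2\ge N$ of the subsequence and all $w^1,w^2\in H^1_{0,\sigma}(\Omega)$.
\end{Lemma}

\begin{proof}
Otherwise, for every $l\in\N$ there are $n^1_l,n^2_l\ge l$ and $w^1_l,w^2_l$ that violate the inequality with $N=l$. After normalization,
\begin{equation}\label{contra}
\nn w^1_l\nn_{n^1_l,t}+\nn w^2_l\nn_{n^2_l,t}=1,\qquad\|w^1_l-w^2_l\|>\eta+l\,[w^1_l-w^2_l]_t.
\end{equation}
Along a subsequence, $w^i_l\to\bar w^i$ weakly in $H^1_{0,\sigma}(\Omega)$ and strongly in $L^2(\Omega)^3$. By \eqref{contra}, the field $w:=\bar w^1-\bar w^2$ satisfies $\|w\|\ge\eta$ and $[w]_t=0$.

The limits satisfy the constraint. Indeed, $|w^i_l|^2\to|\bar w^i|^2$ in $L^1(\Omega)$ and $e_{n^i_l}(t)\to e(t)$ weakly$^*$, so
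$$\int_{\{e(t)<1\}}(1-e(t))|\bar w^i|^2=\lim_{l\to\infty}\int_{\{e(t)<1\}}(1-e_{n^i_l}(t))|w^i_l|^2\le\lim_{l\to\infty}\frac1{n^i_l}=0.$$
By \eqref{good}, $w=0$ a.e. in $\Omega\setminus\cO_t$. Since $w\in H^1(\Omega)^3$, also $\nabla w=0$ a.e. in that set.

On the other hand, $[w]_t=0$ means that $w$ is orthogonal to $C^\infty_{0,\sigma}(B)$ for each rational ball $B\subset\cO_t$. Testing with $\nabla\times\psi$, where $\psi\in C_0^\infty(B)^3$, shows that $\nabla\times w=0$ a.e. in $\cO_t$. Therefore $\nabla\times w=0$ a.e. in all of $\Omega$. Since $w\in H^1_{0,\sigma}(\Omega)$,
$$\|\nabla w\|^2=\|\nabla\times w\|^2+\|\nabla\cdot w\|^2=0.$$
Thus $w=0$, which contradicts $\|w\|\ge\eta$.
\end{proof}

In contrast to \cite{KS}, the constant here may depend on $t$ in an arbitrary way. Dominated convergence makes up for this.

\begin{Thm}\label{strong}
The velocities $u_n$ converge to $u$ strongly in $L^2(Q)^3$.
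\end{Thm}

\begin{proof}
Take any two sequences of indices $n^1_l,n^2_l\to\infty$ and put $d_l:=u_{n^1_l}-u_{n^2_l}$. It suffices to show that $d_l\to0$ in $L^2(Q)^3$.

We first show that $[d_l(t)]_t\to0$ for every $t\in(0,T)$. Let $\supp\phi_j\subset\cO_t$. For small $\sigma>0$, the set $[t,t+\sigma]\times\supp\phi_j$ is a compact subset of $\cO$. By \eqref{off} and \eqref{NS-n}, for large $n$ and a.e. $s\in(t,t+\sigma)$,
$$\Big|\frac d{ds}(u_n,\phi_j)\Big|=\big|(u_n,(b_n\cdot\nabla)\phi_j)+\nu(u_n,\Delta\phi_j)+(f(\theta_n),\phi_j)\big|\le C_j.$$
Hence, for large $l$,
$$|(d_l(t),\phi_j)|\le\Big|\frac1\sigma\int_t^{t+\sigma}(d_l(s),\phi_j)\,ds\Big|+2C_j\sigma.$$
The integral tends to $0$ because $d_l\wto0$. Since $\sigma$ is arbitrarily small, $(d_l(t),\phi_j)\to0$. The norms $\|d_l(t)\|$ are bounded, so $[d_l(t)]_t\to0$.

Fix $\eta>0$ and put
$$R_l(t):=\sum_{i=1}^2\nn u_{n^i_l}(t)\nn_{n^i_l,t},\qquad F_l(t):=\big(\|d_l(t)\|-\eta R_l(t)\big)^+.$$
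For a.e. $t$, Lemma \ref{interp} gives $F_l(t)\le N(t,\eta)[d_l(t)]_t$ for all large $l$. Thus $F_l\to0$ a.e. The functions $F_l$ are measurable and uniformly bounded, so $F_l\to0$ in $L^2(0,T)$. By Theorem \ref{est}, $\|R_l\|_{L^2(0,T)}\le C$. Therefore $\limsup_l\|d_l\|_{L^2(Q)}\le C\eta$ for every $\eta>0$.
\end{proof}

\section{Convergence to a weak solution}

\begin{Thm}\label{main}
Assume \eqref{data}. The limit $(e,u)$ is a weak solution of \eqref{SNS}. In addition:
\begin{enumerate}
\item $\theta$ is locally bounded below in $\cL_0$ by positive constants;
\item $e(t,x)=e^0(x)$ a.e. in the mushy region;
\item for $s=0$ and a.e. $s\in(0,T)$, and for a.e. $t\in(s,T)$,
$$\tfrac12\|u(t)\|^2+\nu\int_s^t\|\nabla u\|^2\le\tfrac12\|u(s)\|^2+\int_s^t(f(\theta),u);$$
\item $\|u(t)-u^0\|\to0$ as $t\searrow0$ outside a null set of times.
\end{enumerate}
\end{Thm}

\begin{proof}
Property (W1) is part of Theorem \ref{weak}. By Theorem \ref{phases} and Lemma \ref{warm}, $\cL_0$ is a relatively open subset of $\cO$, and $e<1$ a.e. in $Q\setminus\cL$. These results also give 1 and 2. Theorem \ref{strong} and \eqref{bounds} yield
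$$\int_{\{e<1\}}(1-e)|u|^2=\lim_{n\to\infty}\int_{\{e<1\}}(1-e_n)|u_n|^2\le0.$$
So $u=0$ a.e. in $\{e<1\}$, and (W2) holds. Consequently $eu=u+\theta u$ a.e. Since $(u,\nabla\psi)=0$ for $\psi\in H^1(\Omega)$, (W3) follows from Theorem \ref{weak}.

Let $\phi$ be as in (W4). By \eqref{off}, for large $n$ equation \eqref{NS-n} gives
$$\int_Q\big(-u_n\cdot\partial_t\phi-u_n\cdot(b_n\cdot\nabla)\phi+\nu\nabla u_n:\nabla\phi-f(\theta_n)\cdot\phi\big)=\int_\Omega u^0\cdot\phi(0).$$
Here $u_n$ and $f(\theta_n)$ converge strongly in $L^2$, while $b_n$ and $\nabla u_n$ converge weakly. The limit is (W4).

Along a further subsequence, $u_n(t)\to u(t)$ in $L^2(\Omega)^3$ for a.e. $t$. Then 3 follows from \eqref{energy-n} by lower semicontinuity.

If $\phi\in C^\infty_{0,\sigma}(\Omega_0)$, then $[0,\sigma]\times\supp\phi\subset\cL_0$ for some $\sigma>0$. So (W4) gives $(u(t),\phi)\to(u^0,\phi)$ as $t\searrow0$ outside a null set. Approximating $u^0$ by a sequence of such fields, we get $(u(t),u^0)\to\|u^0\|^2$. Together with 3 for $s=0$, this proves 4.
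\end{proof}

\begin{Thm}\label{null}
Assume in addition that $e^0\le0$ a.e. in $\Omega\setminus\Omega_0$ and that $|\partial\Omega_0|=0$. Put $\cS:=Q\setminus\overline{\cL}$. Then $e\le0$ and $u=0$ a.e. in the open set $\cS$, and the free boundary $Q\setminus(\cL\cup\cS)$ has Lebesgue measure zero.
\end{Thm}

\begin{proof}
By Theorem \ref{phases}, $\chi=\one_\cL$ a.e. It remains to show that a.e. point of $\{\chi=0\}$ lies in $\cS$. An open subset of $Q$ in which $\theta\le0$ a.e. does not meet $\cL$, so it lies in $\cS$. We use this twice.

First, apply the proof of statement 3 of Lemma \ref{warm} to $-\theta_n$ and the functions $s\mapsto-\beta_n(-s)$. It shows that
\begin{equation}\label{cold}
\mbox{a.e. point of $\{\theta<0\}$ lies in $\cS$.}
\end{equation}

Second, let $s<t$ belong to $\cT$, and suppose that $e(s)\le0$ a.e. in a ball $B\subset\Omega$. Put $S:=B\cap\{U^+_{s,t}>0\}$ and $v:=\theta^+$. Both $v$ and $u$ vanish a.e. in $(s,t)\times(B\setminus S)$. Since $g_{s,t}=\nabla\cdot\int_s^tvu\,d\tau$ and $v(s)=0$ in $B$, inequalities \eqref{K3} and \eqref{K4} give the hypotheses of Appendix (2). Hence
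\begin{equation}\label{ice}
(s,t)\times\{x\}\subset\cS\quad\mbox{for a.e. $x\in B$ with }U^+_{s,t}(x)=0.
\end{equation}

Let $D$ be as in the proof of Theorem \ref{phases}. Discard a null set of points $x$, including $\partial\Omega_0$, so that the following hold at the remaining ones:
\begin{itemize}
\item \eqref{ice} for all admissible $s,t\in D$ and rational balls $B$;
\item \eqref{cold} for a.e. time;
\item implication 2 of Lemma \ref{rules} for a.e. pair $s<t$;
\item $\chi(\cdot,x)$ agrees a.e. with a $\{0,1\}$-valued function of locally bounded variation.
\end{itemize}
Up to a null set, $\{\chi(\cdot,x)=0\}$ is then a union of maximal open intervals $(\alpha,\alpha')$.

Suppose that $\alpha>0$. Then $\chi(\cdot,x)=1$ a.e. just before $\alpha$. By implication 2, $\theta(\cdot,x)<0$ on a set of positive measure in every right neighborhood of $\alpha$. By \eqref{cold} and the openness of $\cS$, there are $s\in D$ with $s>\alpha$, arbitrarily close to $\alpha$, such that $(s,x)\in\cS$. By weak$^*$ continuity, $e(s)\le0$ a.e. near $x$ for these $s$. If $\alpha=0$, then $x\notin\overline{\Omega_0}$ by Lemma \ref{warm}, and $e(s)\le0$ a.e. near $x$ for $s=0$.

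In both cases \eqref{ice}, applied with $t\in D\cap(s,\alpha')$, gives $(\alpha,\alpha')\times\{x\}\subset\cS$. Fubini's theorem completes the proof.
\end{proof}

\section*{Appendix}

\noindent{\bf (1) Zero set of a nonnegative subsolution.}

{\it Let $B\subset\R^3$ be open, and let $0\le U\in H^1_{loc}(B)$ and $g\in L^1_{loc}(B)$ satisfy $\Delta U\ge g$.
\begin{itemize}
\item[(a)] We have $g\le0$ a.e. on $\{U=0\}$.
\item[(b)] If $g=\one_{\{U>0\}}$, then a.e. point of $\{U=0\}$ has a neighborhood in which $U=0$ a.e.
\end{itemize}}

\noindent Part (a) is a special case of a result in \cite{APR}, and (b) adapts an argument from \cite{Ca}. We include a proof of both.

\begin{proof}
The distribution $\mu:=\Delta U$ is locally a finite measure. Almost every $x\in\{U=0\}$ is a Lebesgue point of $g$ at which
$$|\mu|(B_r)=O(r^3),\qquad|B_r\cap\{U>0\}|=o(r^3),\qquad B_r:=B_r(x).$$
Fix such a point and put $a(r):=r^{-5}\int_{B_r}U$. Let $W$ be the Newtonian potential with $\Delta W=\one_{B_r}\mu$. By Minkowski's inequality,
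$$\|W\|_{L^2(B_r)}\le Cr^{1/2}|\mu|(B_r)\le Cr^{7/2}.$$
Since $U-W$ is harmonic in $B_r$,
$$\|U\|_{L^2(B_{r/2})}\le Cr^{-3/2}\|U-W\|_{L^1(B_r)}+Cr^{7/2}\le Cr^{7/2}(a(r)+1).$$
The Cauchy--Schwarz inequality on $B_{r/2}\cap\{U>0\}$ now gives $a(r/2)\le o(1)(a(r)+1)$. Hence $a$ is bounded near $0$, and then $a(r)\to0$.

(a) Take $0\le\zeta\in C_0^\infty(B_1(0))$ with $\int\zeta=1$, and put $\zeta_r(y):=r^{-3}\zeta((y-x)/r)$. Then
$$g(x)=\lim_{r\to0}\int g\zeta_r\le\limsup_{r\to0}\int U\Delta\zeta_r\le C\lim_{r\to0}a(r)=0.$$

(b) Now $U$ is subharmonic, so $\esssup_{B_r}U\le Cr^2a(2r)<r^2/24$ for some small $r$. The function
$$w(y):=\tfrac16\big((|y-x|-r/2)^+\big)^2$$
satisfies $\Delta w\le1$ and equals $r^2/24$ on $\partial B_r$. Thus $\varphi:=(U-w)^+$ belongs to $H^1_0(B_r)$, and it vanishes where $U=0$. Therefore
$$\int_{B_r}|\nabla\varphi|^2=\int_{B_r}\nabla(U-w)\cdot\nabla\varphi\le\int_{B_r}(\Delta w-1)\varphi\le0.$$
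Hence $U\le w$ in $B_r$, and $U=0$ a.e. in $B_{r/2}$.
\end{proof}

\medskip
\noindent{\bf (2) Zero set in the presence of a drift.}

{\it Let $I$ be a bounded interval, $B\subset\R^3$ a ball and $S\subset B$ a measurable set. Let $0\le v\in L^\infty(I;L^2(B))\cap L^2(I;H^1(B))$ and $u\in L^2(I;H^1(B)^3)$ vanish a.e. in $I\times(B\setminus S)$. Suppose that for all $\zeta\in C_0^\infty(B)$ with $0\le\zeta\le1$,
\begin{gather*}
\int_S\zeta\le\int_{I\times B}v\big(|\Delta\zeta|+|u||\nabla\zeta|\big),\\
\esssup_I\int_B(v\zeta)^2+\int_{I\times B}|\nabla(v\zeta)|^2\le3\int_{I\times B}v^2\big(|\nabla\zeta|^2+|u||\nabla\zeta|\big).
\end{gather*}
Then a.e. point of $B\setminus S$ has a neighborhood that meets $S$ in a null set.}

\begin{proof}
For $x\in B\setminus S$ and $B_\rho:=B_\rho(x)$, put
$$\omega(\rho):=|S\cap B_\rho|,\qquad E(\rho):=\esssup_I\int_{B_\rho}v^2+\int_{I\times B_\rho}|\nabla v|^2.$$
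For a.e. such $x$ we have $\omega(r)=o(r^3)$ and $\int_{I\times B_r}|\nabla u|^2=O(r^3)$. Fix such a point. Let $r\le1$ be small and let $r/2\le\rho'<\rho\le r$. Constants below do not depend on $r,\rho,\rho'$.

The functions $v$ and $u$ vanish on at least half of $B_\rho$. By the Sobolev--Poincar\'e inequality, their $L^6(B_\rho)$-norms are bounded by a constant times the $L^2(B_\rho)$-norms of their gradients. With $\omega=\omega(\rho)$, $E=E(\rho)$ and integrals over $I\times B_\rho$, H\"older's inequality gives
\begin{align*}
\int v&\le C\omega^{5/6}E^{1/2},&\int|u|v&\le Cr^{3/2}\omega^{2/3}E^{1/2},\\
\int v^2&\le C\omega^{2/3}E,&\int|u|v^2&\le Cr^{3/2}\omega^{1/6}E.
\end{align*}
Take for $\zeta$ a standard cutoff between $B_{\rho'}$ and $B_\rho$. Since $\omega\le Cr^3$, the two hypotheses yield
$$\omega(\rho')\le\frac{Cr^{1/2}}{(\rho-\rho')^2}\,\omega(\rho)^{2/3}E(\rho)^{1/2},\qquad E(\rho')\le\frac{Cr^{3/2}}{(\rho-\rho')^2}\,\omega(\rho)^{1/6}E(\rho).$$
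The second inequality with $\rho=r$ and $\rho'=r/2$ shows that $E(r/2)\le2^{-6}E(r)$ for all small $r$. Hence $E(r)=O(r^6)$. Now put
$$\rho_j:=\tfrac r2(1+2^{-j}),\qquad Y_j:=r^{-3}\omega(\rho_j)+r^{-5}E(\rho_j).$$
The two inequalities give $Y_{j+1}\le C4^jY_j^{7/6}$, and $Y_0\to0$ as $r\to0$. For small $r$, \eqref{iter} gives $Y_j\to0$. Thus $\omega(r/2)=0$.
\end{proof}

\end{document}
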